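\documentclass[10pt,letterpaper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ch}[1]{#1^\vee}
\newcommand{\ot}{\tilde o}
\newcommand{\tits}{\mathcal T}
\newcommand{\dW}{{}^\delta W}
\newcommand{\dN}{{}^\delta N}
\newcommand{\dT}{{}^\delta\tits}
\newcommand{\one}{\mathbf 1}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
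\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}
\title{Lifting Weyl groups and their elements\\ to arbitrary reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a split connected reductive group over a field $F$, with split maximal torus $T$, normalizer $N$ and Weyl group $W$. Taking $F$-points gives an exact sequence
\begin{equation}\label{e:exact}
1\to T\to N\to W\to 1.
\end{equation}
Adams and He \cite{AH} study two questions about it. Does it split, in which case we say that \emph{$W$ lifts to $G$}? And what is the least order $\ot(w,G)$ of a lift of a given element $w$? Both questions have twisted versions: for an automorphism $\delta$ of finite order preserving a pinning, replace $W$ and $N$ by $\dW=W\rtimes\langle\delta\rangle$ and $\dN=N\rtimes\langle\delta\rangle$.

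In \cite{AH} the first question is answered for simple groups over algebraically closed fields. The second is treated for elliptic and for regular elements, and it is suggested that a formula for all conjugacy classes may be impractical. We answer the first question for every $G$, and give a single formula which answers the second for every $G$, $\delta$ and $w$. Both results hold over any field. In characteristic $2$ the Tits group splits the sequence, so \emph{we assume $\operatorname{char}F\ne2$ throughout}.

A \emph{factor} of $G$ is a connected normal subgroup which is simple as an algebraic group (a finite center is allowed). Centers are taken over an algebraic closure $\overline F$, and $Z=Z(G)$. A \emph{block} of $G$ is a subgroup of one of the following two kinds:
\begin{enumerate}
\item[(I)] a factor of type $A_{2j-1}$, $j\ge2$, which has center of even order and is not isomorphic to $\SO(6)$;
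\item[(II)] the product of all the factors isomorphic to $\SL(2)$ that have a given center, provided there is an odd number of them.
\end{enumerate}

\begin{thmA}
$W$ lifts to $G$ if and only if the following conditions hold.
\begin{enumerate}
\item Each factor of $G$ is of type $A$ or $G_2$, or is isomorphic to some $\SO(n)$ or $\PSO(n)$.
\item For each block $B$, every element of $Z(B)$ is a square in $Z$.
\end{enumerate}
In particular the answer does not depend on $F$. If $G$ is semisimple, $W$ lifts if and only if $G$ is a central quotient of a product of groups $\SO(n)$ $(n\ge3)$, groups of type $G_2$, and simple groups of type $A$ with center of odd order.
\end{thmA}

Theorem \ref{t:twisted} decides when $\dW$ lifts, for every $G$ and $\delta$; for that result we need $F$ algebraically closed. The splitting question goes back to Tits \cite{Tits}. For simple groups it was studied by Curtis, Wiederhold and Williams \cite{CWW}, and solved over algebraically closed fields in \cite{AH} and, independently, by Galt (see the references in \cite{AGS}). Related work includes the computation of $H^1(W,T)$ in \cite{HMS}, and Adrian's description of the sections satisfying the braid relations in simple groups \cite{Adrian}.

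We turn to individual elements. An element of odd order has a lift of the same order. For an involution $u\in\dW$, the set $\Delta_u$ of roots $\alpha$ with $u\alpha=-\alpha$ is the root system of a Levi subgroup. Let $2\ch\rho_u$ be the sum of its positive coroots, and let $z_u=(2\ch\rho_u)(-1)$. In the language of \cite{AH}, this is the principal involution of the Levi subgroup. If $w$ has order $d$, write $\Nm_w=1+w+\dots+w^{d-1}$, acting on $T$ and on the character lattice $X^*$. Finally let $2^e$ be the number of roots of unity of $2$-power order in $F$. Thus $e=1$ exactly when $-1$ is not a square. We allow $e=\infty$, with $2^\infty X^*=0$.

\begin{thmB}
Suppose $w\in\dW$ has even order $d$, and put $u=w^{d/2}$. Then $w$ has a lift $g$ in the extended Tits group with
$$g^d=z_u,$$
and the $d$-th powers of all the lifts of $w$ form the coset $z_u\Nm_w(T)$. We have $\ot(w,G)=2d$ if there is $\lambda\in X^*$ such that
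\begin{equation}\label{e:witness}
\Nm_w\lambda\in2^eX^*\quad\text{and}\quad\langle\lambda,2\ch\rho_u\rangle\text{ is odd},
\end{equation}
and $\ot(w,G)=d$ otherwise. If $F$ is algebraically closed, $\ot(w,G)=d$ if and only if $z_u$ lies in the identity component of $T^w$.
\end{thmB}

For elliptic $w$ the norm is trivial, so every lift satisfies $g^d=z_u$. Theorem B also leads to a complete list for simple groups, for which we need some notation. Let $v$ be the $2$-adic valuation and $k=v(d)$.

In type $A_{n-1}$ we have $w=\pi$ if $\delta=1$ and $w=-\pi$ otherwise, with $\pi\in S_n$. Call a permutation of $n$ letters \emph{balanced} if each of its cycle lengths $a$ satisfies $v(a)=v(n)$. In types $B_n,C_n,D_n$, with $\delta^2=1$, $w$ is a signed permutation. A positive cycle of length $a$ has order $a$, and a negative one has order $2a$. Call a cycle \emph{critical} if its order has valuation $k$. Let $n_+$ and $n_-$ be the total lengths of the critical positive and the critical negative cycles, and set
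$$
\kappa=\tfrac12n_++\tfrac12n_-(n_-+1)\ \text{ in type }B_n,\qquad
\kappa=\tfrac12n_++\tfrac12n_-(n_--1)\ \text{ in type }D_n.
$$

\begin{thmC}
Suppose $G$ is simple and $w\in W\delta$ has even order $d$. Then $\ot(w,G)=2d$ in the following cases, and $\ot(w,G)=d$ in all others.
\begin{enumerate}
\item $G=\SL(n)/\mu_m$ with $n$ even and $m$ odd, and one of the following holds:
\begin{enumerate}
\item $w=\pi$ and $\pi$ is balanced;
\item $w=-\pi$, $k=1$, and $\pi$ has a cycle of odd length;
\item $w=-\pi$, $k\ge2$, $e=1$, and $\pi$ is balanced.
\end{enumerate}
\item $G=\Sp(2n)$ and $n_->0$.
\item $G=\PSp(2n)$, $n_->0$, and either $w$ has a noncritical negative cycle, or $k>e$ and $w$ has a positive cycle whose length $a$ satisfies $v(a)\le k-e$.
\item $G=\Spin(2n+1)$ or $\Spin(2n)$, $\delta^2=1$, and one of the following holds:
\begin{enumerate}
\item $\kappa$ is odd and $w$ has no positive cycle of odd length;
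\item $\kappa$ is odd, $k\ge2$ and $e=1$;
\item all cycles of $w$ are positive, the underlying permutation is balanced, $k\ge2$ and $e=1$.
\end{enumerate}
\item $G$ is simply connected of type $E_7$, or a half-spin group of type $D_n$ with $n\equiv2\pmod4$; moreover $k=1$, and $\Nm_w$ kills some element of $X^*$ outside the root lattice.
\item $G$ is of type $F_4$, and $w$ is in the class $B_2+A_1$ or $A_3+\tilde A_1$, or $e=1$ and $w$ is in the class $B_2$ or $A_3$.
\end{enumerate}
\end{thmC}

Case (5) is made explicit in Remark \ref{r:index2}. For elliptic elements of $W$ the orders were found by Zaremsky \cite{Za} and in \cite{AH}; the latter also covers twisted elliptic and regular elements. Galt and Staroletov \cite{GS6,GS78,GS4} found the minimal orders for all elements of the exceptional Weyl groups, by computer calculations in finite groups of Lie type. So the untwisted exceptional cases of Theorem C are essentially theirs, although our proof is by hand. The recent description \cite{AGS} of the elements of given order in $N$ takes $\ot(w,G)$ as an input. To our knowledge Theorem B is new, as are Theorem A for non-simple groups and the general classical and twisted cases of Theorem C.

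The main tool for Theorem B is the cocycle formula of Langlands and Shelstad \cite[\S2.1]{LS}. We also borrow their device of separating symmetric from asymmetric orbits of roots. The point is that the contributions of the symmetric orbits assemble into one principal involution. For $d=2$ compare \cite[Section 3]{AH}. Theorem A rests on a commutator identity for orthogonal reflections, which is used in \cite[Section 4]{AH} to compare two splittings. Here it is applied to a single one.

\section{The Tits group}\label{s:tits}

Fix a pinning preserved by $\delta$. Write $\Delta$ and $\Pi$ for the roots and the simple roots, and $X_*$ for the cocharacter lattice. For $\alpha\in\Delta$ let $G_\alpha$ be the corresponding simple subgroup of rank one, and put $m_\alpha=\ch\alpha(-1)=m_{-\alpha}$. Every lift of $s_\alpha$ to $G_\alpha$ has square $m_\alpha$, and
$$s_\alpha(t)=t\,\ch\alpha(\alpha(t))^{-1}\qquad(t\in T).$$
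If $H$ is a reductive subgroup normalized by $T$, set $z_H=\prod m_\alpha$, the product over the positive roots of $H$. This is central in $H$, and independent of the positive system.

The pinning determines lifts $\sigma_\alpha\in G_\alpha(F)$ of the simple reflections. They satisfy the braid relations and generate the Tits group $\tits$, which contains every $m_\alpha$ \cite{Tits}. Multiplying them along reduced words defines a section $\sigma:W\to\tits$ commuting with $\delta$. Extend it to $\sigma:\dW\to\dT=\tits\rtimes\langle\delta\rangle$ by $\sigma(w\delta^j)=\sigma(w)\delta^j$.

\begin{lemma}[{\cite[Lemma 2.1.A]{LS}; see also \cite[\S3.1]{Ros}}]\label{l:cocycle}
For $x,y\in\dW$,
$$
\sigma(x)\sigma(y)=\sigma(xy)\prod_{\alpha>0,\ y\alpha<0,\ xy\alpha>0}m_\alpha .
$$
\end{lemma}

(The twisted case follows from the untwisted one, since $\delta$ preserves the positive roots.) If $w\in\dW$ has order $d$ and $g$ is a lift of $w$, then
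\begin{equation}\label{e:norm}
(tg)^d=\Nm_w(t)\,g^d\qquad(t\in T).
\end{equation}

\section{Lifting of the Weyl group}\label{s:lifting}

Until the proof of Theorem A, we assume $F$ is algebraically closed, and fix $i\in F$ with $i^2=-1$. Let $r$ be the order of $\langle\delta\rangle$. In this section it is convenient not to require that this cyclic group act faithfully on $G$. Put $\theta=\delta^{r/2}$ if $r$ is even, and $\theta=1$ if $r$ is odd.

\begin{theorem}\label{t:twisted}
The map $\dN\to\dW$ splits if and only if condition (1) of Theorem A holds and there are elements $y_B\in Z$, one for each block $B$, with the following properties.
\begin{enumerate}
\item[(a)] $y_B^2$ generates the Sylow $2$-subgroup of $Z(B)$.
\item[(b)] $\delta(y_B)=y_{\delta B}^{\pm1}$. If $B$ is of kind (I) and $\delta^jB=B$, then $\delta^j$ fixes $y_B$ if and only if it acts trivially on $B$.
\item[(c)] The product of the $z_B$, over the blocks with $\theta B=B$ and $\theta(y_B)\ne y_B$, lies in $\Nm_\delta(Z)$.
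\end{enumerate}
\end{theorem}

\subsection*{Invariants of a splitting}

Let $\phi:W\to N$ be a splitting. For each root $\alpha$ we have $T=\ker(\alpha)\ch\alpha(F^\times)$, so we can write
$$\phi(s_\alpha)=t_\alpha n_\alpha,\qquad t_\alpha\in\ker\alpha,\quad n_\alpha\in G_\alpha .$$
The element $t_\alpha$ is unique up to multiplication by $m_\alpha$, and commutes with $n_\alpha$. Hence
\begin{equation}\label{e:square}
t_\alpha^2=m_\alpha .
\end{equation}
Conjugation by $t\in T$ fixes $t_\alpha$ and multiplies $n_\alpha$ by $\ch\alpha(\alpha(t))$. Since the simple roots are linearly independent, we can therefore conjugate $\phi$ so that the $n_\alpha$ $(\alpha\in\Pi)$ become any prescribed lifts of the $s_\alpha$ to the $G_\alpha$. In particular the $T$-conjugacy class of $\phi$ is determined by the $t_\alpha$ $(\alpha\in\Pi)$.

\begin{lemma}\label{l:orth}
Suppose $\alpha$ and $\beta$ are strongly orthogonal. Then $\beta(t_\alpha)=\pm1$. If $\beta(t_\alpha)=-1$ and $m_\beta\ne1$, then $\alpha(t_\beta)=-1$ and $m_\alpha=m_\beta$.
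\end{lemma}

\begin{proof}
By \eqref{e:square}, $\beta(t_\alpha)^2=\beta(m_\alpha)=1$, and similarly $\alpha(t_\beta)=\pm1$. The elements $n_\alpha,n_\beta$ commute, and so do $\phi(s_\alpha),\phi(s_\beta)$. Thus $t_\alpha s_\alpha(t_\beta)=t_\beta s_\beta(t_\alpha)$, that is, $\ch\alpha(\alpha(t_\beta))=\ch\beta(\beta(t_\alpha))$.
\end{proof}

\begin{lemma}\label{l:factors}
If $W$ lifts, then condition (1) of Theorem A holds.
\end{lemma}

\begin{proof}
Let $H$ be a factor. Suppose its diagram has a double bond, joining a long root $\alpha$ to a short root $\gamma$. Then $\beta=\alpha+2\gamma$ is strongly orthogonal to $\alpha$, and $\beta(t_\alpha)=\gamma(m_\alpha)=-1$. Also $\gamma(m_\beta)=-1$, so $m_\beta\neq1$. Lemma \ref{l:orth} gives $m_\alpha=m_\beta$, and $\ch\gamma=\ch\beta-\ch\alpha$ then gives $m_\gamma=1$. This is impossible in types $F_4$ and $C_n$ $(n\ge3)$, where some simple root takes the value $-1$ on $m_\gamma$. In type $B_n$ it says that $H=\SO(2n+1)$.

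Suppose $H$ is of type $D_n$ $(n\ge4)$ or $E_n$. Inside a subsystem $D_4$ choose mutually orthogonal roots $\alpha,\beta_1,\beta_2,\beta_3$. Their half sum $\gamma$ is a root, and
$$\beta_1(t_\alpha)\beta_2(t_\alpha)\beta_3(t_\alpha)=\gamma(t_\alpha)^2=\gamma(m_\alpha)=-1.$$
By Lemma \ref{l:orth}, $m_\alpha=m_{\beta_j}$ for some $j$. So $\frac12(\ch\alpha+\ch\beta_j)$ is a cocharacter of $H$. It has squared length $1$, if coroots have squared length $2$. The coweight lattices of $E_6,E_7,E_8$ contain no such vector. In type $D_n$ it is a signed coordinate vector (up to triality if $n=4$), so $H$ is a quotient of $\SO(2n)$.
\end{proof}

From now on assume condition (1). The factors $G_2$ and $\SO(2n+1)$ $(n\ge1)$ are adjoint, so if $G_0$ is their product there is a $\delta$-stable decomposition $G=G_0\times G_1$. The Weyl groups of these factors lift \cite[Theorem A]{AH}. They have no diagram automorphisms, so the Weyl group of $G_0$ has a $\delta$-equivariant splitting. Consequently $\dW$ lifts for $G$ if and only if it does for $G_1$: in one direction restrict and project, and in the other multiply the two splittings. The center and the blocks are unchanged. So in proving Theorem \ref{t:twisted} we may assume that
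$$\text{$G$ is simply laced, and $m_\alpha\ne1$ for all $\alpha$.}$$

\subsection*{Extending a splitting}

Call $\phi$ \emph{invariant} if its $T$-conjugacy class is fixed by $\delta$. This means that $\delta(t_\alpha)\in\{t_{\delta\alpha},\,t_{\delta\alpha}m_{\delta\alpha}\}$ for all $\alpha\in\Pi$. A splitting which extends to $\dW$ is invariant. For invariant $\phi$ set
$$
\Pi(\phi)=\{\alpha\in\Pi\mid\theta\alpha=\alpha,\ \theta(t_\alpha)\ne t_\alpha\},\qquad
z(\phi)=\prod_{\alpha\in\Pi(\phi)}z_{H_\alpha},
$$
where $H_\alpha$ is the factor containing $G_\alpha$. The set $\Pi(\phi)$ is $\delta$-stable.

\begin{lemma}\label{l:extend}
Let $\phi$ be invariant. Every $\alpha\in\Pi(\phi)$ is the middle root of a factor of type $A_{2j-1}$, $j\ge1$. The splitting $\phi$ extends to $\dW$ if and only if $z(\phi)\in\Nm_\delta(Z)$.
\end{lemma}

\begin{proof}
Suppose a power $\tau$ of $\delta$ fixes $\alpha\in\Pi$, and $\tau(t_\alpha)=t_\alpha m_\alpha$. A neighbor $\beta$ of $\alpha$ has $\beta(m_\alpha)=-1$, so it is not fixed by any odd power of $\tau$. Inspection of the diagrams of types $A$ and $D$ shows that $\alpha$ is the middle root of some $A_{2j-1}$. For such a root let $c_\alpha\in H_\alpha$ be the image of $\diag(iI_j,-iI_j)\in\SL(2j)$. Then $\alpha(c_\alpha)=-1$, the other simple roots are trivial on $c_\alpha$, and $c_\alpha^2=z_{H_\alpha}$. Moreover $c_\alpha$ is fixed by the pinned automorphisms of $H_\alpha$.

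In each $\delta$-orbit on $\Pi$ choose a base point $\alpha$, and let $\ell$ be the size of the orbit. Choose the $t_\beta$ so that $t_{\delta^j\alpha}=\delta^j(t_\alpha)$ for $0\le j<\ell$. Let $S$ be the set of base points with $\delta^\ell(t_\alpha)=t_\alpha m_\alpha$. For these $r/\ell$ is even. Conjugate $\phi$ so that $\phi(s_\beta)=t_\beta\sigma_\beta$ for all $\beta\in\Pi$.

An extension of $\phi$ is given by $\delta\mapsto c\delta$, where $c\in T$ satisfies $\Nm_\delta(c)=1$ and $c\delta$ conjugates each $\phi(s_\beta)$ to $\phi(s_{\delta\beta})$. The latter condition says that $\ch\beta(\beta(c))$ is $m_\beta$ for $\beta\in S$, and is $1$ for the other simple roots. Each $\ch\beta$ is injective because $m_\beta\ne1$, so this means $c\in Z\prod_{\alpha\in S}c_\alpha$. For $\alpha\in S$,
$$\Nm_\delta(c_\alpha)=\prod_{0\le j<\ell}\delta^j(z_{H_\alpha})^{r/2\ell}.$$
The orbits contained in $\Pi(\phi)$ are exactly those with $\alpha\in S$ and $r/2\ell$ odd. Hence $\Nm_\delta(c)$ runs through the coset $z(\phi)\Nm_\delta(Z)$.
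\end{proof}

\subsection*{Factors of type $A$}

Let $H$ be a factor of type $A_{n-1}$, $n\ge3$, and write $[x]$ for the image in $H$ of $x\in\SL(n)$. Let $b$ be a root of unity of order $2^{v(n)+1}$. Then $b^n=-1$, and $[b^{-2}]$ generates the Sylow $2$-subgroup of $Z(H)$. For a simple root $\alpha$ of $H$, let $D_\alpha$ be the diagonal matrix with $i$ in the two positions exchanged by $s_\alpha$, and $1$ elsewhere. For $y\in Z$ with $y^2=[b^{-2}]$ put $t_\alpha(y)=y[bD_\alpha]$. If a power $\tau$ of $\delta$ preserves $H$, then
\begin{equation}\label{e:tau}
\tau(t_\alpha(y))=
\begin{cases}
\tau(y)y^{-1}\,t_\alpha(y)&\text{if $\tau$ is trivial on $H$},\\
\tau(y)y\;t_{\tau\alpha}(y)\,m_{\tau\alpha}&\text{otherwise}.
\end{cases}
\end{equation}
Indeed in the second case $\tau$ inverts the diagonal entries and reverses their order.

\begin{lemma}\label{l:blocks}
An invariant splitting $\phi$ gives rise to elements $y_B$ satisfying (a) and (b) of Theorem \ref{t:twisted}, such that $z(\phi)$ is congruent modulo $\Nm_\delta(Z)$ to the product in (c).
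\end{lemma}

\begin{proof}
A factor $H$ of type $A_{2j-1}$, $j\ge2$, which is not a block has $z_H=1$. So only the blocks of kind (I) and the factors $\SL(2)$ contribute to $z(\phi)$.

\smallskip\noindent\emph{Blocks of kind (I).}
Let $B$ be of type $A_{n-1}$, with middle root $\alpha$. If $\beta$ is a root of $G$ orthogonal to $\alpha$, then $m_\alpha\ne m_\beta$. For $\beta$ in another factor this holds because $m_\alpha$ is not central in $B$. For $\beta$ a root of $B$, the product $m_\alpha m_\beta$ is not central if $n\ge6$, while if $n=4$ then $B=\SL(4)$ and the product is $-I$. By Lemma \ref{l:orth}, $t_\alpha$ is therefore killed by $\alpha$ and by all roots orthogonal to $\alpha$. Thus
$$t_\alpha=y\,[\,b'\diag(1,\dots,1,x,x,1,\dots,1)\,]\qquad\text{for some }y\in Z.$$
Applying a neighbor of $\alpha$ to \eqref{e:square} gives $x^2=-1$. After multiplying $t_\alpha$ by $m_\alpha$ if necessary, $x=i$. The determinant condition gives $b'^n=-1$, so by changing $y$ we may take $b'=b$. Now \eqref{e:square} gives $y^2=[b^{-2}]$, so $t_\alpha=t_\alpha(y)$.

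Put $y_B=y$. Since $m_\alpha\notin Z$, invariance and \eqref{e:tau} show that a power of $\delta$ preserving $B$ fixes $y_B$ if it is trivial on $B$, and inverts $y_B$ otherwise. They also show that $\alpha\in\Pi(\phi)$ if and only if $\theta B=B$ and $\theta(y_B)\ne y_B$. Do this for one block in each $\delta$-orbit, and use $\delta$ to define $y_B$ for the others.

\smallskip\noindent\emph{Factors $\SL(2)$.}
For $z\in Z$ of order $2$ let $\Pi_z=\{\alpha\in\Pi\mid m_\alpha=z\}$. These are the simple roots of the factors $\SL(2)$ with center $\{1,z\}$. Let $\alpha\in\Pi_z$. By Lemma \ref{l:orth}, $\beta(t_\alpha)=1$ for $\beta\in\Pi\setminus\Pi_z$, and the condition $\beta(t_\alpha)=-1$ defines a graph on $\Pi_z$; we write $\beta\sim\alpha$ for adjacency. Hence
$$t_\alpha=y_\alpha\prod_{\beta\sim\alpha}\ch\beta(i),\qquad y_\alpha\in Z,\quad y_\alpha^2=z^{1+\deg\alpha}.$$
The sum of the degrees in a graph is even, so $y_z=\prod_{\alpha\in\Pi_z}y_\alpha$ satisfies
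$$y_z^2=z^{|\Pi_z|}.$$
By invariance $\delta$ respects the graphs, $\delta(y_\alpha)\in y_{\delta\alpha}\langle\delta z\rangle$, and $\delta(y_z)\in y_{\delta z}\langle\delta z\rangle$.

If $\theta z\ne z$ then $\Pi_z$ does not meet $\Pi(\phi)$. Suppose $\theta z=z$. If $\theta\alpha\ne\alpha$ then $y_\alpha y_{\theta\alpha}$ is fixed by $\theta$, and if $\theta\alpha=\alpha$ then $\theta(y_\alpha)/y_\alpha=\theta(t_\alpha)/t_\alpha$. So the contribution of $\Pi_z$ to $z(\phi)$ is $\theta(y_z)/y_z$.

If $|\Pi_z|$ is odd, it corresponds to a block $B$ with $z_B=z$, and $y_B=y_z$ has the required properties. Suppose $|\Pi_z|$ is even, so $y_z^2=1$. We may assume $r$ is even and $\theta z=z$, since otherwise there is no contribution. Let $\ell$ be the size of the $\delta$-orbit of $z$, so $2\ell$ divides $r$, and write $\delta^\ell(y_z)=y_zz^a$. Then
$$\prod_{0\le j<r/\ell}\delta^{\ell j}(y_z)=z^{ar/2\ell}=\theta(y_z)/y_z .$$
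So the total contribution of the orbit of $z$ is $\Nm_\delta(y_z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:twisted}]
Necessity follows from Lemmas \ref{l:factors}, \ref{l:extend} and \ref{l:blocks}.

Conversely, suppose the $y_B$ are given. By a \emph{piece} we mean a factor of rank at least $2$, or the product of the factors belonging to one $\Pi_z$. For one piece $H$ in each $\delta$-orbit we construct a lift of its Weyl group to $HZ$, whose class is fixed by the stabilizer of $H$. Transporting by $\delta$ and multiplying then gives an invariant splitting $\phi$ of $W$.

For the piece $\Pi_z$, take $y=y_B$ if it is a block and $y=1$ otherwise, and put
$$\phi(s_\alpha)=y\,\sigma_\alpha\prod_{\beta\in\Pi_z\setminus\{\alpha\}}\ch\beta(i).$$
These elements have square $y^2z^{|\Pi_z|}=1$, and the commutator of two distinct ones is $z^2=1$. Invariance follows from (b), since $y_B^{-1}=y_Bz$. For a block, $y_z=y_B^{\pm1}$.

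Suppose $H$ is of type $A_{n-1}$, $n\ge3$, and is not $\SO(6)$. If $H$ is a block take $y=y_H$, and use (a) to choose $b$ with $[b^{-2}]=y^2$. Otherwise $[b^{-2}]=1$, and we take $y=1$. Put $\phi(s_\alpha)=y[bp_\alpha]$, where $p_\alpha$ is the permutation matrix of $s_\alpha$. These are involutions satisfying the braid relations, and $t_\alpha=t_\alpha(y)$. Invariance follows from (b) and \eqref{e:tau}.

The remaining pieces are $\SO(2n)$, $n\ge3$, and $\PSO(2n)$, $n\ge4$. The permutation matrices which preserve the split form lift $W(B_n)$ to $\mathrm O(2n)$. Restriction gives a splitting for $W(D_n)$ whose class is fixed by the diagram involution. This suffices unless $H=\PSO(8)$ and its stabilizer acts with order $3$. In that case the classes of splittings for $H$ form a torsor under $H^1(W_H,T_H)$. This group embeds in the finite $2$-group $\prod_\alpha H^1(\langle s_\alpha\rangle,T_H)$, the product over the simple roots of $H$, because a class of splittings is determined by the $t_\alpha$. So the number of classes is a power of $2$, and an automorphism of order $3$ fixes one of them.

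By the computations in Lemma \ref{l:blocks}, $z(\phi)$ is congruent to the product in (c). So $\phi$ extends to $\dW$ by Lemma \ref{l:extend}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Over $\overline F$ the criterion is the case $\delta=1$ of Theorem \ref{t:twisted}. Now let $F$ be arbitrary. Any splitting over $\overline F$ can be conjugated so that $\phi(s_\alpha)=t_\alpha\ch\alpha(i)\sigma_\alpha$ for all $\alpha\in\Pi$. By \eqref{e:square} the element $t_\alpha\ch\alpha(i)$ has square $1$, so it is $F$-rational. Thus $\phi(W)\subset N(F)$.

Suppose $G$ is semisimple and $W$ lifts. The Sylow $2$-subgroup $A$ of $Z$ is generated by those of the centers of the factors. By (1) and (2), each of these either has order at most $2$ or lies in the Frattini subgroup $A^2$. So $A$ is generated by involutions, $A^2=1$, and by (2) there are no blocks. In particular the factors $\SL(2)$ can be grouped into pairs, each generating a copy of $\SO(4)$. Hence $G$ has the stated form. Conversely, a product of the listed groups satisfies (1) and has no blocks, and a splitting passes to central quotients.
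\end{proof}

\begin{corollary}
Suppose $F$ is algebraically closed and $G$ is semisimple. If $W$ lifts, then $\dW$ lifts for every $\delta$.
\end{corollary}

\begin{proof}
We have just seen that there are no blocks.
\end{proof}

\begin{example}
The quotient of $\SL(2)^n$ in which all the centers are identified, and are nontrivial, has a lifting Weyl group exactly when $n$ is even. For $G=\GL(2)$ and $\delta(g)=g/\det g$, the group $W$ lifts but $\dW$ does not: $y_B=\pm iI$ is inverted by $\delta$, while $z_B=-I$ and $\Nm_\delta(Z)=1$.
\end{example}

\section{Powers of lifts}\label{s:powers}

The field $F$ is again arbitrary.

\begin{proof}[Proof of Theorem B]
Apply Lemma \ref{l:cocycle} to $\sigma(w)\sigma(w^j)$ for $j=0,\dots,d-1$. This gives
$$\sigma(w)^d=\prod_{\alpha>0}m_\alpha^{\nu(\alpha)},$$
where $\nu(\alpha)$ counts the $j$ modulo $d$ with $w^j\alpha<0$ and $w^{j+1}\alpha>0$. Equivalently, $2\nu(\alpha)$ is the number of sign changes in the cyclic sequence $(w^j\alpha)_{j\in\Z/d}$. In particular $\nu(w\alpha)=\nu(-\alpha)=\nu(\alpha)$.

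Let $O$ be an orbit of $\langle w\rangle$ on $\Delta/\pm1$, of size $\ell$, represented by $\alpha$. Put $m_O=\prod_{\beta\in O}m_\beta$, and let $f$ be the number of sign changes in $\alpha,w\alpha,\dots,w^\ell\alpha$. The contribution of $O$ to $\sigma(w)^d$ is $m_O^{df/2\ell}$. There are two cases.

If $w^\ell\alpha=\alpha$, then $f$ is even. Since $\Nm_w(m_\alpha)=m_O^{d/\ell}$, the contribution is $\Nm_w(m_\alpha^{f/2})$. No power of $w$ sends $\alpha$ to $-\alpha$, so $O$ does not meet $\Delta_u/\pm1$.

If $w^\ell\alpha=-\alpha$, then $f$ is odd, $2\ell$ divides $d$, and the contribution is $m_O^{d/2\ell}$. On the other hand $u\alpha=(-1)^{d/2\ell}\alpha$. So the contribution is $m_O$ if $O\subset\Delta_u/\pm1$, and otherwise it is $1$ and $O$ does not meet $\Delta_u/\pm1$.

Let $t$ be the product of the elements $m_\alpha^{f/2}$, one for each orbit of the first kind. We have shown that $\sigma(w)^d=z_u\Nm_w(t)$. As $t^2=1$, the lift $g=t\sigma(w)\in\dT$ satisfies $g^d=z_u$. (If $d$ were odd, only the first case would occur and we would get $g^d=1$.) By \eqref{e:norm} the $d$-th powers of all lifts form the coset $z_u\Nm_w(T)$. Hence $\ot(w,G)=d$ if $z_u\in\Nm_w(T)$, and $\ot(w,G)=2d$ otherwise. Over an algebraically closed field $\Nm_w(T)=(T^w)^\circ$.

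It remains to derive \eqref{e:witness}. By the elementary divisor theorem there are bases $(\lambda_j)$ and $(\lambda_j')$ of $X^*$ with $\Nm_w\lambda_j=n_j\lambda'_j$, $n_j\ge0$. The element $-1$ is an $n_j$-th power in $F^\times$ if and only if $n_j\notin2^e\Z$. So $z_u\in\Nm_w(T)$ if and only if $\lambda_j(z_u)=1$ for all $j$ with $n_j\in2^e\Z$. These $\lambda_j$ satisfy $\Nm_w\lambda_j\in2^eX^*$. Conversely, if $\Nm_w\lambda\in2^eX^*$, then all the other $\lambda_j$ have even coefficient in $\lambda$. Since $\lambda(z_u)=(-1)^{\langle\lambda,2\ch\rho_u\rangle}$, this proves the criterion.
\end{proof}

We call $\lambda$ satisfying \eqref{e:witness} a \emph{witness} for $w$, and say $w$ is \emph{obstructed} if it has one. Write $d=2^kd'$ with $d'$ odd.

\begin{lemma}\label{l:reduce}
\hfil
\begin{enumerate}
\item $w$ is obstructed if and only if $w^{d'}$ is.
\item If $k\le e$ and $w$ is obstructed, it has a witness with $\Nm_w\lambda=0$.
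\item If $k=1$, then $w$ is obstructed if and only if some $\lambda\in X^*$ satisfies $u\lambda=-\lambda$ and $\lambda(z_G)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $g$ is a lift of $w$ of order $d$, then $g^{d'}$ is a lift of $w^{d'}$ of order $2^k$. Conversely, $w^{d'}$ has the same involution $u$ as $w$, and $w$ fixes $z_u$. So if $z_u=\Nm_{w^{d'}}(t)$, then $\Nm_w(t)=z_u^{d'}=z_u$.

(2) We may assume $e$ is finite. Let $\lambda$ be a witness, with $\Nm_w\lambda=2^e\mu$. Then $\mu$ is fixed by $w$, so $\langle\mu,\ch\rho_u\rangle=0$. Hence $d'\lambda-2^{e-k}\mu$ is a witness of norm $0$.

(3) By (1) and (2) we may assume $w=u$, and consider only $\lambda$ with $u\lambda=-\lambda$. Choose a positive system containing the roots which are positive on a generic $u$-fixed vector. The positive roots outside $\Delta_u$ are permuted by $u$, so $\lambda$ vanishes on the sum of their coroots. Thus $\lambda(z_u)=\lambda(z_G)$.
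\end{proof}

\section{Simply laced groups}\label{s:laced}

In this section $G$ is simple and simply laced. Let $Q$ be the root lattice, with the invariant form normalized by $(\alpha,\alpha)=2$. The parity argument below is of the kind used for ``order doubling'' of lifts of lattice isometries; see \cite{Lep,HM}.

\begin{proposition}\label{p:quadratic}
Let $\lambda\in X^*$. Suppose $u\in W$, and either $w\in W$ or $\lambda\in Q$. Then
$$\langle\lambda,2\ch\rho_u\rangle\equiv d(\lambda,\lambda)-(\lambda,\Nm_w\lambda)\pmod2 .$$
In particular, if $F$ is algebraically closed, $w\in W$ is obstructed if and only if $d(\lambda,\lambda)$ is odd for some $\lambda\in X^*$ with $\Nm_w\lambda=0$.
\end{proposition}

\begin{proof}
Write $u=s_{\beta_1}\cdots s_{\beta_l}$ with mutually orthogonal roots $\beta_j$. Lifts $n_j\in G_{\beta_j}$ of these reflections commute, so $(n_1\cdots n_l)^2=\prod m_{\beta_j}$. This lift of $u$ lies in the semisimple subgroup with root system $\Delta_u$, on whose maximal torus $u$ acts by inversion. Theorem B for that subgroup gives $z_u=\prod m_{\beta_j}$. Hence, modulo $2$,
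$$\langle\lambda,2\ch\rho_u\rangle\equiv\sum_j(\lambda,\beta_j)\equiv\sum_j(\lambda,\beta_j)^2=(\lambda,\lambda-u\lambda).$$
The numbers $a_j=(\lambda,\lambda-w^j\lambda)$ are integers, since $\lambda-w^j\lambda\in Q$. They satisfy $a_0=0$ and $a_j=a_{d-j}$. So $a_{d/2}\equiv\sum_{j=0}^{d-1}a_j=d(\lambda,\lambda)-(\lambda,\Nm_w\lambda)$.
\end{proof}

\begin{corollary}\label{c:adjoint}
No element of $W\delta$ is obstructed if $G$ is adjoint, if $[X^*:Q]$ is odd, or if $\delta$ has order $3$.
\end{corollary}

\begin{proof}
First let $G$ be adjoint, so $X^*=Q$ and $z_G=1$. By Lemma \ref{l:reduce} we may assume $d=2^k$ with $k\ge2$. Since $\delta$ has order at most $3$, we have $u\in W$. If $\lambda\in Q$ and $\Nm_w\lambda\in2Q$, both terms in Proposition \ref{p:quadratic} are even. So there is no witness.

In the other cases a witness $\lambda$ for $G$ would yield one for the adjoint group. If $[X^*:Q]$ is odd, take $[X^*:Q]\lambda$. If $\delta$ has order $3$, take $\lambda+w\lambda+w^2\lambda$. This lies in $Q$, as does every $w$-fixed weight, because triality has no nonzero fixed point on the weight lattice modulo $Q$. Its value on the $w$-fixed element $z_u$ is $\lambda(z_u)^3=-1$.
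\end{proof}

\begin{corollary}\label{c:index2}
Suppose $X^*=Q\cup(\omega+Q)$ with $\omega\notin Q$, and $w\in W$. Then $w$ is obstructed if and only if $k=1$, $(\omega,\omega)\notin\Z$, and $\Nm_w$ kills an element of $\omega+Q$.
\end{corollary}

\begin{proof}
For $\lambda,\mu\in X^*$, the number $(\lambda,\mu)$ is an integer unless both lie in $\omega+Q$. In that case it is congruent to $(\omega,\omega)\in\frac12\Z$ modulo $\Z$. For $k=1$ the result now follows from Lemma \ref{l:reduce}(2) and Proposition \ref{p:quadratic}.

Suppose $k\ge2$ and $\lambda$ is a witness, and write $\Nm_w\lambda=2\mu$ with $\mu\in X^*$. Then $d(\lambda,\lambda)$ is even, so $2(\lambda,\mu)$ is odd. Therefore $\mu\in\omega+Q$ and $2(\mu,\mu)$ is odd. But $\mu$ is fixed by $w$, so $2(\mu,\mu)=(\Nm_w\lambda,\mu)=d(\lambda,\mu)$, which is even.
\end{proof}

\begin{remark}\label{r:index2}
We can take $\omega=\frac12\sum_{\alpha\in J_0}\alpha$ with $J_0\subset\Pi$. In the numbering of \cite{Bou}, $J_0=\{2,5,7\}$ and $(\omega,\omega)=3/2$ for $E_7$. For the two half-spin groups of type $D_n$, $J_0=\{1,3,\dots,n-3,n-1\}$ or $\{1,3,\dots,n-3,n\}$, and $(\omega,\omega)=n/4$. Conjugate $w$ to an elliptic element of a standard parabolic subgroup $W_J$. The kernel of $\Nm_w$ on $X^*\otimes\Q$ is then the span of $J$, and it meets $\omega+Q$ if and only if $J\supset J_0$.
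\end{remark}

\section{Proof of Theorem C}

Corollaries \ref{c:adjoint} and \ref{c:index2} settle types $E_6,{}^2E_6,E_7,E_8,{}^3D_4$ and the half-spin groups. In type $G_2$ we have $k=1$ and $z_G=1$, so Lemma \ref{l:reduce}(3) applies.

For the remaining classical groups $\delta^2=1$. Replacing $w$ by $w^{d'}$ replaces each cycle of length $a$ by cycles of the same sign and of length $2^{v(a)}$. This does not affect the conditions in the theorem, so by Lemma \ref{l:reduce}(1) we assume $d=2^k$ in these cases.

Write $\varepsilon_1,\dots,\varepsilon_n$ for the coordinate vectors and $\one$ for their sum. For a cycle $c$ let $|c|$ be its length, $\one_c=\sum_{j\in c}\varepsilon_j$, and $b_c=\sum_{j\in c}\lambda_j$.

\medskip\noindent{\bf Type $\mathbf{A_{n-1}}$.}
For $G=\SL(n)/\mu_m$,
$$X^*=\{\lambda\in\Z^n\mid m\text{ divides }\textstyle\sum\lambda_j\}/\Z\one,\qquad\lambda(z_G)=(-1)^{(n-1)\sum\lambda_j}.$$
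Suppose $w=-\pi$ and $k=1$. By Lemma \ref{l:reduce}(3), $w$ is obstructed if and only if $n$ is even and there is a $\pi$-fixed $\lambda\in\Z^n$ whose coordinate sum is an odd multiple of $m$. Such a vector exists exactly when $m$ is odd and $\pi$ has a fixed point. This is case (1b).

In all other cases $u=\pi^{d/2}$ is a product of transpositions, moving exactly the letters in the cycles of length $d$. So
$$\langle\lambda,2\ch\rho_u\rangle\equiv\sum_{|c|=d}b_c\pmod 2.$$
The coordinates of $\Nm_w\lambda$ on $c$ are congruent to $(d/|c|)b_c$ modulo $2$.

Suppose $\lambda$ is a witness. Then $b_c$ is odd for some cycle of length $d$, and all coordinates of $\Nm_w\lambda$ are congruent modulo $2^e$. So they are all odd. Hence every cycle has length $d$ and every $b_c$ is odd. It follows that the number of cycles is odd, so $\pi$ is balanced, and that $\sum\lambda_j$ is odd, so $m$ is odd. If $w=-\pi$, the coordinates of $\Nm_w\lambda$ include a pair $x,-x$ with $x$ odd, which forces $e=1$.

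Conversely, suppose $\pi$ is balanced and $m$ is odd. Let $\lambda$ be $m$ times the sum of one $\varepsilon_j$ from each cycle. If $w=\pi$ then $\Nm_w\lambda=m\one$, which is $0$ in $X^*$. If $w=-\pi$ then $\Nm_w\lambda+m\one\in2m\Z^n$. So $\lambda$ is a witness in cases (1a) and (1c).

\medskip\noindent{\bf Types $\mathbf{B_n,C_n,D_n}$.}
Half-spin groups have been dealt with, so $X^*$ is stable under all sign changes. After changing signs of coordinates, we may assume that $w$ permutes the $\varepsilon_j$ in each positive cycle. Then
\begin{equation}\label{e:classicalnorm}
\Nm_w\lambda=\sum_{c\text{ positive}}\frac d{|c|}\,b_c\one_c .
\end{equation}
The involution $u$ is trivial on the noncritical cycles and is $-1$ on the critical negative ones. On the critical positive ones it is a product of $n_+/2$ transpositions $(j\ j')$. So $\Delta_u$ consists of the corresponding roots $\pm(\varepsilon_j-\varepsilon_{j'})$, together with the subsystem $B_q$, $C_q$ or $D_q$ on the $q=n_-$ coordinates negated by $u$. The sum of the positive coroots of that subsystem is $(2q,\dots,4,2)$, $(2q-1,\dots,3,1)$ or $(2q-2,\dots,2,0)$, respectively.

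Put $\eta(\lambda)=0$ if $\lambda\in\Z^n$, and $\eta(\lambda)=1$ if $\lambda\in(\frac12+\Z)^n$. Let $\Sigma_+$ and $\Sigma_-$ be the sums of the $b_c$ over the critical positive and the critical negative cycles. Using $\lambda_j-\lambda_{j'}\equiv\lambda_j+\lambda_{j'}+\eta(\lambda)$, we find that modulo $2$
\begin{equation}\label{e:classicalparity}
\langle\lambda,2\ch\rho_u\rangle\equiv
\begin{cases}
\Sigma_++\Sigma_-&\text{in type }C_n,\\
\Sigma_++\eta(\lambda)\kappa&\text{in types }B_n,D_n.
\end{cases}
\end{equation}
If $X^*\subset\Z^n$ and $\Nm_w\lambda\in2X^*$, then \eqref{e:classicalnorm} shows that $b_c$ is even for every critical positive cycle. So there are no witnesses for $\SO$ or $\PSO$, and in type $C_n$ a witness has $\Sigma_-$ odd.

\smallskip\noindent\emph{Symplectic groups.}
A witness can exist only if $n_->0$. In that case choose $j$ in a critical negative cycle. Then $\varepsilon_j$ is a witness for $\Sp(2n)$, which proves (2).

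For $\PSp(2n)$, $X^*$ consists of the integer vectors with even sum. A witness therefore has odd sum over the noncritical cycles. If none of these is negative, the sum of the $b_c$ over all positive cycles is odd. By \eqref{e:classicalnorm}, a positive cycle with $b_c$ odd has $2^e\mid d/|c|$. Moreover the coordinate sum of $\Nm_w\lambda$ is an odd multiple of $d$, and must be divisible by $2^{e+1}$. So $k>e$. Conversely, if $j'$ lies in a noncritical cycle of either kind described in (3), then $\varepsilon_j+\varepsilon_{j'}$ is a witness.

\smallskip\noindent\emph{Spin groups.}
Here $X^*=\Z^n\cup(\frac12+\Z)^n$. We have $\Nm_w\lambda=0$ if and only if $b_c=0$ for all positive cycles. There is such a $\lambda$ with $\eta(\lambda)=1$ if and only if every positive cycle has even length. So by \eqref{e:classicalparity}, a witness of norm $0$ exists exactly in case (4a). By Lemma \ref{l:reduce}(2) we may now assume $k>e$, and in particular $k\ge2$. Then $4\mid n_+$ and $2^{k-1}\mid n_-$. So $\kappa$ can be odd only if $k=2$, and hence $e=1$.

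Let $\lambda$ be a witness. If $b_c$ is even for every critical positive cycle, then $\kappa$ is odd and we are in case (4b). Otherwise $\Nm_w\lambda$ has an odd coordinate. Since it lies in $2^eX^*$, we have $e=1$ and all its coordinates are odd. But its coordinates on negative cycles vanish, and those on noncritical positive cycles are even (for cycles of length $1$ this uses $4\mid d$). So all cycles are positive of length $d$, all $b_c$ are odd, and $\kappa$ is even. By \eqref{e:classicalparity} the number of cycles is odd, which is case (4c).

Conversely, in case (4b) take any $\lambda\in(\frac12+\Z)^n$ with $b_c=0$ on the positive cycles of even length. Then $\Nm_w\lambda\in2\Z^n$, and $\lambda$ is a witness. In case (4c) take the sum of one $\varepsilon_j$ from each cycle. Its norm is $\one\in2X^*$, so it is a witness.

\medskip\noindent{\bf Type $\mathbf{F_4}$.}
Since $z_G=1$, Lemma \ref{l:reduce}(3) leaves only the classes of order divisible by $4$. By Carter's classification \cite{Car} these are
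$$B_2,\quad A_3,\quad B_2+A_1,\quad A_3+\tilde A_1,\quad D_4(a_1),\quad B_4,\quad F_4 .$$
For the last three $u=-1$, so $z_u=z_G=1$. The first four meet $W(B_4)$, with cycle types
$$(\bar2,1,1),\quad(\bar2,\bar1,1),\quad(\bar2,2),\quad(\bar2,\bar1,\bar1),$$
where a bar marks a negative cycle. The subgroup $\Spin(9)$ contains $T$, so it contains all their lifts. Each of the four has $k=2$ and $\kappa=3$. By (4), the first two are obstructed exactly when $e=1$, and the last two are always obstructed. This finishes the proof of Theorem C.\qed

\end{document}
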